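\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Twists of $BP\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connective $K$-theory can be twisted by $H^3(-;\bZ)$. We prove the analogous statement at every height: an associative form of $\BP n$, with a $(p-1)$st root of $v_n$ adjoined, can be twisted by $\BP{n-1}$-cohomology exactly when the Frobenius of its formal group has determinant $p$, and such forms always exist. We also determine the whole space of twists for every $E_2$ form at odd primes, and for $tmf_1(3)$ at the prime $2$. The last result disproves and corrects a conjecture of Angeltveit and Lind.
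\end{abstract}

\maketitle

\section{Introduction}

An associative ring spectrum $R$ has a space of units $GL_1R$, and a map $X\to BGL_1R$ defines a twisted form of the $R$-cohomology of $X$ \cite{ABG}. The interesting part of $BGL_1R$ is its universal cover $BSL_1R$. For connective $K$-theory, localized at a prime, this space is $K(\bZ,3)\times B^2SU$. The first factor gives the usual twisted $K$-theory, and the second was identified by Adams and Priddy \cite{AP}. We study the same space at higher chromatic heights.

Fix a prime $p$, write $\BP n_k=\Omega^\infty\Sigma^k\BP n$, and put
\[ I_m=(p,v_1,\dots,v_{m-1}),\qquad g_m=2(1+p+\dots+p^{m-1}). \]
At $p=2$, Wilson's splitting theorem \cite{Wi75} gives an equivalence of spaces
\begin{equation}\label{eq:wilson}
SL_1\BP n\simeq\prod_{m=1}^n\bigl(\BP{m-1}_{g_m}\times\BP m_{2g_m}\bigr).
\end{equation}
Two conjectures have been made about the multiplication on the left. Sati and Westerland \cite[Conjecture 5.6]{SW} conjectured that if $\BP n$ is $E_\infty$, then $\BP{n-1}_{g_n}$ maps to the units by an infinite loop map. Then $\BP n$ could be twisted by the theory one height below it. The hypothesis fails for $n\geq4$ \cite{La}, but a twist requires only a loop map, so the question makes sense at all heights. Angeltveit and Lind, who name twisted $\BP n$-cohomology as a motivation for their work on uniqueness \cite{AL}, conjectured that all of \eqref{eq:wilson} deloops for the $E_\infty$ ring $\BP2=tmf_1(3)$. On universal covers their conjecture reads
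\begin{equation}\label{eq:AL}
BSL_1\BP2\overset{?}{\simeq}K(\bZ,3)\times B^2SU\times B^4SU\times\BP2_{13}.
\end{equation}

The answer to the first question depends on the ring structure, through a single $p$-adic number. To treat all primes together we adjoin a root of $v_n$, as one does in passing from the Adams summand to $ku$. By a \emph{regular quotient} we mean an $E_1$-algebra $R$ over a connective $E_\infty$ ring $A$ with even homotopy, such that $R_*$ is the quotient of $A_*$ by a regular sequence.

\begin{defn}
Let $n\geq1$. An \emph{extended form of $\BP n$} is a $p$-complete ring spectrum $R$, either an $E_2$ ring or a regular quotient, such that
\[ R_*=\bZ_p[v_1,\dots,v_{n-1},\beta],\qquad |\beta|=g_n, \]
and $v_n$ is a unit multiple of $\beta^{p-1}$ modulo $I_n$. Let $\Gamma$ be its formal group over $R_*/(I_n,\beta-1)=\bF_p$, and let $\pi$ be the Frobenius endomorphism of $\Gamma$. Taking determinants on the Dieudonn\'e module, we set
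\[ \lambda(R)=\det(\pi)/p\in\bZ_p^\times. \]
\end{defn}

\noindent At $p=2$ nothing has been adjoined, and every $E_1$ $MU$-algebra form of $\BP n$ is an example after completion.

\begin{lettertheorem}\label{t:A}
Let $R$ be an extended form of $\BP n$.
\begin{enumerate}
\item There is a map
\[ t\colon\BP{n-1}_{g_n+1}\to BSL_1R \]
taking the bottom homotopy class to a unit multiple of $\beta$ modulo $I_n$ if and only if $\lambda(R)=1$.
\item The set $[K(\bZ,n+2),BSL_1R]$ is $\bZ_p$ if $\lambda(R)=1$, and is trivial otherwise. Each of its elements factors through the iterated Bockstein $K(\bZ,n+2)\to\BP{n-1}_{g_n+1}$.
\item If $p=2$ and $1\leq m<n$, then every map $\BP{m-1}_{g_m+1}\to BSL_1R$ takes the bottom class into $I_m$.
\item Extended forms with $\lambda(R)=1$ exist for all $p$ and $n$. At $p=2$ every unit occurs as $\lambda(R)$, and the forms defined by the Hazewinkel or Araki generators have $\lambda(R)=(-1)^{n-1}$.
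\end{enumerate}
\end{lettertheorem}

\noindent Thus the classical $\BP n$ at $p=2$ has the predicted twist precisely when $n$ is odd. We will also see that the valuation of $\lambda(R)-1$ is a homotopy invariant of $BSL_1R$. So the forms of $\BP n$ at $p=2$ have infinitely many different spaces of twists.

Next we settle the conjecture \eqref{eq:AL}. Let $BU^{str}=BU\times_{BSO}BString$ be the infinite loop space classifying stable complex bundles with a string structure.

\begin{lettertheorem}\label{t:B}
Localized at $2$, there is an equivalence
\[ BGL_1\,tmf_1(3)\simeq K(\bZ_{(2)}^\times,1)\times B^2SU\times B(BU^{str})\times\BP2_{13}. \]
The third factor lies in a fibration $B^4SU\to B(BU^{str})\to K(\bZ,3)$ with no section, and the splitting \eqref{eq:AL} does not exist.
\end{lettertheorem}

At odd primes we can identify the whole space at every height. For $a\in\bZ_p$ let $X_n(a)$ be the fiber of
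\[ (v_n,a)\colon\BP n_{g_{n+1}}\to\BP n_{g_n+2}\times\BP n_{g_{n+1}}. \]
It depends only on the valuation of $a$, and the extreme cases are
\[ X_n(1)\simeq\BP n_{g_n+1},\qquad X_n(0)\simeq\BP{n-1}_{g_n+1}\times\BP n_{g_{n+1}-1}. \]

\begin{lettertheorem}\label{t:C}
Let $p$ be odd and let $R$ be a $p$-complete $E_2$ ring.
\begin{enumerate}
\item Suppose that $R_*=\bZ_p[v_1,\dots,v_n]$, or that $R$ is the completion of $BP$ or $MU$. Then $SL_1R$ is equivalent as a double loop space to the zero component of $\Omega^\infty R$. In the first case
\[ BSL_1R\simeq\prod_{i=1}^n\BP i_{2p^i-1}. \]
\item Suppose that $R$ is an extended form of $\BP n$. Then there is a product $W$ of spaces $\BP m_k$ such that
\[ \Omega^\infty\Sigma\tau_{>0}R\simeq\Omega W\times X_n(1),\qquad BSL_1R\simeq\Omega W\times X_n(\lambda(R)-1). \]
\end{enumerate}
\end{lettertheorem}

\noindent Part (1) applies at all heights to the $E_3$ forms of Hahn and Wilson \cite{HW}.

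The closest earlier results concern periodic theories or height $2$. Sati and Westerland \cite{SW} classified the twists of Morava $K$-theory and $E$-theory by $K(\bZ,n+2)$ and related them to the top exterior power of the formal group. Chatham, Hahn and Yuan \cite{CHY} studied Snaith constructions on the spaces $\BP{n-1}_{g_n}$ by means of the iterated Bockstein. They determined which Morava $E$-theories of height $2$ receive ring maps from them, and asked about other heights. The idea of obtaining the $ku^7$-twist of $\BP2$ as a ratio of Thom classes is due to Sati and Westerland \cite[\S5.3]{SW}, and that twist is implicit in Devalapurkar's string$^h$ orientation; see \cite{DY}. The new content of Theorem~\ref{t:B} is the decomposition. Work of Hahn and Senger on infinite deloopings of Wilson spaces and on unit spectra at height $2$ is announced in \cite{CHY,Lee}; we have not seen it. We make no use of the uniqueness theorem of \cite{AL}, whose proof is revised in \cite{Lee}.

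Two questions remain open here. The examples in Theorem~\ref{t:A}(4) are only shown to be $E_1$. And for a general $E_2$ form at $p=2$ we present $BSL_1R$ as the fiber of a map between explicit spaces, but we do not identify the map.

\subsection{Main ideas of the proofs}
If $R$ is $E_2$, then $SL_1R$ is a double loop space with even homotopy and even homology. In \S\ref{s:wilson} we show that its classifying space is the fiber of a map $W^1\to W^0$ of Wilson spaces. The factors of $W^1$ are counted by the solutions of
\[ x^p+(-1)^mv_mx=0,\qquad x\in(R_*/I_m)_{g_m}. \]
In \S\ref{s:extension} we combine this resolution with a theorem of Ravenel, Wilson and Yagita to show that every twist by $K(\bZ,n+2)$ extends over $\BP{n-1}_{g_n+1}$. Twists by $K(\bZ,n+2)$ can be computed $K(n)$-locally, and this is where $\lambda(R)$ appears (\S\ref{s:EM}). A regular quotient need not be $E_2$, but its center is, and \S\ref{s:center} shows that the argument can be run in the center.

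\subsection{Conventions}
Except in Theorem~\ref{t:B}, spectra and simply connected spaces are $p$-completed. Maps of spaces are pointed, $H_*$ is mod $p$ homology, and $\Omega_0^\infty$ is the zero component of $\Omega^\infty$. We use the Araki generators, which agree with the Hazewinkel generators modulo $p$. An $E_2$ ring with even homotopy receives an $E_2$ map from $MU$ \cite{CM}, and we fix one. We often use the identities $|v_m|=(p-1)g_m$ and $g_{m+1}=pg_m+2$.

\section{A resolution by Wilson spaces}\label{s:wilson}

Through Proposition~\ref{p:module} this section is a version of Wilson's theory \cite{Wi75}. We give proofs because we need it without finiteness assumptions and for arbitrary forms.

\begin{defn}
A simply connected $p$-complete space $U$ is \emph{even} if $\pi_*U$ is torsion free and concentrated in even degrees. It is a \emph{Wilson space} if $H_*U$ is also concentrated in even degrees. We write $S_k(U)$ for the image of the Hurewicz map $h\colon\pi_kU/p\to H_kU$.
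\end{defn}

The homotopy groups of an even space are \emph{pro-free}, that is, completions of free $\bZ_p$-modules. A map of pro-free modules is bijective if it is so modulo $p$.

For even $k$ with $g_m<k\leq g_{m+1}$, where $g_0=0$, put $Y_k=\BP m_k$. Wilson proved that $Y_k$ has even torsion free homology \cite{Wi73,Wi75}. For $F$ pro-free, let $Y_k(F)$ be the completed weak product of copies of $Y_k$ with $\pi_k=F$. If $U$ is even, then any family of homomorphisms $F_k\to\pi_kU$ is induced by a map $\prod_kY_k(F_k)\to U$, because the obstructions lie in odd degree cohomology.

\begin{lemma}\label{l:hopf}
Let $M$ be a $BP$-module spectrum, let $m\geq1$, and let $x\in\pi_kM$ with $k$ even. The following hold in $H_*\Omega_0^\infty M$, with its additive Pontryagin product $*$.
\begin{enumerate}
\item If $k=g_m$ then $h(x)^{*p}=(-1)^mh(v_mx)$.
\item If $k>g_m$ then $h(v_mx)=0$.
\end{enumerate}
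Hence $h$ vanishes on $I_mM_*$ in degrees $\geq g_m$, and $S_*(Y_k(F))$ is $F/p$ in degree $k$.
\end{lemma}

\begin{proof}
By naturality we work in the Hopf ring $H_*(BP_*)$ of \cite{RW77}. Part (2) follows from (1), since suspension kills decomposables. Put $u_m=b_1^{\circ g_m/2}$. We must show that $u_m^{*p}=(-1)^m[v_m]\circ u_m^{\circ p}$.

If $[p](x)=\sum a_jx^j$, the main relation of \cite{RW77} says that the $*$-product of the series $[a_j]\circ b(s)^{\circ j}$ is trivial. Its coefficient of $s^p$ is the case $m=1$. Assume the lemma up to $m$. We have $u_{m+1}=u_m\circ b_1^{\circ p^m}$, and the Verschiebung of $b_p$ is $b_1$, so Frobenius reciprocity gives
\[ u_{m+1}^{*p}=u_m^{*p}\circ b_p^{\circ p^m}=(-1)^mu_m^{\circ p}\circ[v_m]\circ b_p^{\circ p^m}. \]
Circle product with $u_m$ kills $*$-decomposables, and by induction it kills $[c]$ for $c\in I_m$. Modulo these, the coefficient of $s^{p^{m+1}}$ in the main relation is
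\[ [v_m]\circ b_p^{\circ p^m}+[v_{m+1}]\circ b_1^{\circ p^{m+1}}=0. \]
Substituting gives the case $m+1$.
\end{proof}

\begin{lemma}\label{l:kernel}
Let $f\colon U\to V$ be a map of even spaces which is bijective on $\pi_j$ for $j<k$. Then $f$ maps $\ker h\subset\pi_kU/p$ onto $\ker h\subset\pi_kV/p$. It does so bijectively if $V$ is a Wilson space.
\end{lemma}

\begin{proof}
The relative Hurewicz theorem gives a natural exact sequence
\[ H_{k+1}U\to H_{k+1}(\tau_{<k}U)\to\pi_kU/p\xrightarrow{h}H_kU, \]
and $f$ is bijective on the second term.
\end{proof}

\begin{lemma}\label{l:whitehead}
Let $f\colon U\to V$ be a map of Wilson spaces.
\begin{enumerate}
\item If $f$ is bijective on $S_*$, then it is an equivalence.
\item $V\simeq\prod_kY_k(F_k)$ with $F_k/p=S_k(V)$.
\item If $f$ is surjective on $S_*$, then it has a section.
\item If $S_k(V)=0$ for $k>N$, then $V$ is a retract of a product of spaces $Y_k$ with $k\leq N$. Any such product is a Wilson space.
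\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{l:kernel} by induction on the degree. For (2), lift a basis of $S_*(V)$ to homotopy and apply (1). For (3), choose these lifts in $\pi_*U$. For (4), note that every pro-free module is a retract of a product of copies of $\bZ_p$, and that $Y_k(\prod\bZ_p)\simeq\prod Y_k$ because $\BP m$ has finite type.
\end{proof}

\begin{prop}\label{p:module}
Let $1\leq n\leq\infty$. Let $M$ be a bounded below $BP$-module spectrum of finite type such that $M_*$ is free over $\bZ_p[v_1,\dots,v_n]$ on generators of even degrees $\leq g_{n+1}$. Then $\Omega_0^\infty M$ is a Wilson space, and $h$ induces isomorphisms
\[ (M_*/I_m)_k\cong S_k(\Omega_0^\infty M)\qquad\text{for } m\geq1,\ g_m\leq k<g_{m+1}. \]
\end{prop}

\begin{proof}
Write monomials as $w=\iota\,v_{i_1}\cdots v_{i_r}$, with $\iota$ a generator and $i_1\geq\dots\geq i_r$. Call $w$ \emph{short} if $r=0$ or $|w|<g_{i_r+1}$. The short monomials of degree $k>0$ form a basis of the displayed quotient, so by Lemma~\ref{l:hopf} their Hurewicz images span $S_k$. They define a map $f\colon\prod_wY_{|w|}\to\Omega_0^\infty M$.

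Initial segments of short monomials are short. Appending a factor $v_i$ to a short monomial $w$ gives a short monomial exactly when $|w|\leq g_i$. On the other hand, $\pi_*Y_{|w|}$ has a basis of monomials in the $v_i$ with $g_i<|w|$. So cutting each monomial after its longest short initial segment shows that the source and target of $f$ have homotopy groups of equal rank.

If $f$ is bijective on $\pi_j$ for $j<k$, then it is onto $\pi_k$ by Lemma~\ref{l:kernel}, and hence bijective on $\pi_k$. Thus $f$ is an equivalence.
\end{proof}

Now let $G$ be a double loop space whose underlying space is a Wilson space. Any element of $\pi_{g_m}G$ comes from a map $Y_{g_m+2}\to B^2G$. So by Lemma~\ref{l:hopf} the Pontryagin $p$th power defines a linear map
\[ \Phi_m\colon S_{g_m}(G)\to S_{pg_m}(G),\qquad m\geq1. \]

\begin{prop}\label{p:resolution}
There is a fiber sequence $BG\to W^1\xrightarrow{f}W^0\to B^2G$ with
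\[ W^1=\prod_mY_{g_{m+1}}(F'_m),\qquad W^0=\prod_kY_{k+2}(F_k). \]
Here $F'_m/p\cong\ker\Phi_m$, while $F_k/p$ is $\coker\Phi_m$ if $k=pg_m$ and is $S_k(G)$ for all other $k$. Moreover the following sequence is exact:
\begin{equation}\label{eq:exact}
0\to S_*(\Omega^2W^1)\to S_*(\Omega^2W^0)\to S_*(G)\to0.
\end{equation}
\end{prop}

\begin{proof}
Choose a complement in $S_*(G)$ to the images of the $\Phi_m$. Lifting it to $\pi_{*+2}B^2G$ gives a map $W^0\to B^2G$. Since $g_m<pg_m<g_{m+1}$, the complement contains each $S_{g_m}(G)$.

If $k$ is not of the form $g_m$, then $\Omega^2Y_{k+2}=Y_k$. If $k=g_m$, then $\Omega^2Y_{k+2}=\BP m_{g_m}$. By Proposition~\ref{p:module} and Lemma~\ref{l:hopf} this is a Wilson space, and its $S_*$ has basis $h(\iota)$ and $h(v_m\iota)=\pm h(\iota)^{*p}$. It follows that $S_*(\Omega^2W^0)\to S_*(G)$ is onto, and that its kernel consists of one copy of $\ker\Phi_m$ in each degree $pg_m$.

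By Lemma~\ref{l:whitehead}(3) the map $\Omega^2W^0\to G$ has a section. If $W^1$ is the fiber of $W^0\to B^2G$, we therefore have $\Omega^2W^0\simeq\Omega^2W^1\times G$ as spaces. Thus $W^1$ is even, $\Omega^2W^1$ is a Wilson space, and \eqref{eq:exact} is exact. Lifting $S_*(\Omega^2W^1)$ to homotopy gives a map $\prod_mY_{g_{m+1}}(F'_m)\to W^1$. Its double loop map has source $\prod_mY_{pg_m}(F'_m)$ and is bijective on $S_*$, so it is an equivalence.
\end{proof}

\subsection{The case of a space of units}
Let $R$ be an $E_2$ ring with even homotopy. We identify the spaces $\Omega^\infty_0R$ and $SL_1R$ by adding $1$.

\begin{lemma}\label{l:frob}
For $x\in\pi_{g_m}R$, the $p$th power of $h(x)$ in $H_*SL_1R$ is $h(x^p+(-1)^mv_mx)$.
\end{lemma}

\begin{proof}
The power is the image of the fundamental class of $(S^{g_m})^p$ under the map classifying $\prod_i(1+x_i)-1$, where $x_i$ is pulled back from the $i$th factor. Expanding, this image is the sum of the classes $h(x^{|A_1|})*\dots*h(x^{|A_r|})$ over all partitions $\{A_1,\dots,A_r\}$ of $\{1,\dots,p\}$. Cyclic permutation acts freely on all but the two trivial partitions. So the sum is $h(x^p)+h(x)^{*p}$, and Lemma~\ref{l:hopf} applies.
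\end{proof}

For an $E_2$ form of $\BP n$ at $p=2$, the group $S_{g_m}$ is spanned by $v_m$ when $m\leq n$, and $\Phi_m(v_m)=0$. So $BSL_1R$ is the fiber of a map
\[ \prod_{m=1}^n\BP m_{g_{m+1}}\to\prod_{m=1}^n\bigl(\BP m_{g_m+2}\times\BP m_{g_{m+1}}\bigr). \]
At odd primes a nonzero element of $\ker\Phi_m$ requires a root of $v_m$, and this is why the answer there is simpler.

\section{The extension theorem}\label{s:extension}

Fix $n\geq1$ and put
\[ N=g_{n+1},\quad Y=\BP n_N,\quad Y'=\BP n_{g_n+2},\quad T=\BP{n-1}_{g_n}. \]
There is a fiber sequence $BT\to Y\xrightarrow{v_n}Y'$. Let $K=K(\bZ,n+2)$, which is the $p$-adic colimit of the spaces $K_j=K(\bZ/p^j,n+1)$. The boundary maps $\BP{i-1}\to\Sigma^{2p^i-1}\BP i$ compose to give
\[ \delta\colon K\to BT,\qquad\tau\colon K\to BT\to Y. \]
The map $\tau$ is Tamanoi's class \cite{Ta}. The $i$th boundary map induces the Milnor operation $Q_i$ up to a unit. The class $Q_r\cdots Q_0\iota$ on $K(\bZ/p,r+1)$ is nonzero, because on $(B\bZ/p)^{r+1}$ it restricts to the determinant $\pm\det(y_a^{p^b})$ in the degree $2$ generators $y_a$. Hence $\tau|_{K_1}$ and $\Omega\delta|_{\Omega K_1}$ are nonzero on the mod $p$ fundamental classes.

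We will also use the following fact. Let $M$ be an $MU$-module such that $p,v_1,\dots,v_n$ is regular on $M_*$. By \cite[\S6]{GM}, the fiber of $M\to L_nM$ has homotopy $\Sigma^{-n-1}M_*/(p^\infty,v_1^\infty,\dots,v_n^\infty)$. Since $|v_1|+\dots+|v_n|=N-2n-2$, if $M_*/I_{n+1}$ vanishes above degree $d$ then
\begin{equation}\label{eq:top}
\pi_i\,\mathrm{fib}(M\to L_nM)=0\qquad\text{for } i>d-N+n+1.
\end{equation}

\begin{lemma}\label{l:EM}
For $k<N$, the spaces $\Map_*(K_j,Y_k(F))$ and $\Map_*(K,Y_k(F))$ are contractible. For $k=N$ they are discrete, equal to $F/p^j$ and $F$. An element $w\in F$ corresponds to the composite of $\tau$ with $w\colon Y\to Y_N(F)$.
\end{lemma}

\begin{proof}
Let $M$ be $\BP n$ with coefficients in $F$. By Lemma~\ref{l:whitehead}(3), $Y_k(F)$ is a retract of $\Omega^\infty\Sigma^kM$, with equality when $k=N$. The space $K_j$ is $L_n$-acyclic \cite{RW80,HL}, so we may replace $M$ by the fiber of $M\to L_nM$. The $k$-fold suspension of this fiber has top homotopy group $F\otimes\bQ_p/\bZ_p$, in degree $k-N+n+1$. This gives the mapping spaces for $K_j$, and we pass to the limit for $K$. The class $\tau$ generates $[K,Y]=\bZ_p$ because it is nonzero on $K_1$.
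\end{proof}

\begin{lemma}\label{l:key}
Let $V$ be a Wilson space with $S_k(V)=0$ for $k>N$. Any map $Y\to V$ whose composite with $\tau$ is null factors through $v_n\colon Y\to Y'$.
\end{lemma}

\begin{proof}
The assertion passes to products and retracts. By Lemma~\ref{l:whitehead} we may therefore assume that $V=\BP n_k$ with $k\leq N$. Let $\cI$ be the reduced $\BP n$-cohomology of $Y$. It is a quotient of the reduced $BP$-cohomology, it is profinite in each degree, and it is topologically generated over $\BP n^*$ by classes of degree $\geq N$. Write $\cI^s$ for the closure of its $s$th power. Let $\cE\subset\cI$ be the image of the reduced cohomology of $Y'$. This is a subalgebra, and it is closed by compactness.

Ravenel, Wilson and Yagita \cite[Theorem 1.14]{RWY} prove that, in $p$-completed $BP$-cohomology, the kernel of $\tau^*\colon BP^*Y\to BP^*K$ is the closed ideal generated by $v_n^*\widetilde{BP}{}^*Y'$. Suppose $x\in\cI$ has degree $k\leq N$ and $\tau^*x=0$. A section of $\Omega_0^\infty\Sigma^kBP\to\Omega_0^\infty\Sigma^k\BP n$ lifts $x$ to a $BP$-class which also vanishes on $K$. Hence $x\in\cE+\cI^2$. If $k<N$, the condition $\tau^*x=0$ holds automatically, by \eqref{eq:top}.

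We claim that in degree $k$ we have $\cI^s\subset\cE+\cI^{s+1}$, provided that either $k<N$, or $k=N$ and $s\geq2$. The case $s=1$ has just been proved. For $s\geq2$ it is enough to treat a product $cx_1\cdots x_s$ of degree $k$, where $|x_i|\geq N$ and $c$ is a monomial in $v_1,\dots,v_n$. The degree of $cx_1$ is at most $0$, and each factor of $c$ lowers degree by less than $N$. So we can write $c=c_1c_2$ with $0<|c_1x_1|<N$. Then both $y=c_1x_1$ and $z=c_2x_2\cdots x_s$ have degree less than $N$. By induction $y\in\cE+\cI^2$ and $z\in(\cE\cap\cI^{s-1})+\cI^s$. Thus $yz\in\cE+\cI^{s+1}$, which proves the claim.

It follows that $x\in\cE+\cI^s$ for every $s$. The subgroups $\cI^s$ tend to zero and $\cE$ is closed, so $x\in\cE$.
\end{proof}

\begin{theorem}\label{t:extension}
Let $G$ be a double loop space which is a Wilson space with $S_k(G)=0$ for $k\geq N$. Then every map $\kappa\colon K\to BG$ is homotopic to $t\delta$ for some $t\colon BT\to BG$. If $\kappa|_{K_1}$ is essential, then $t$ can be chosen so that $\Omega t$ is nonzero on $S_{g_n}$.
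\end{theorem}

\begin{proof}
Take the resolution of Proposition~\ref{p:resolution}. Both $W^0$ and $W^1$ have $S_k=0$ for $k>N$. By Lemma~\ref{l:EM},
\begin{equation}\label{eq:ker}
[K_j,BG]=\ker\bigl(f_*\colon[K_j,W^1]\to[K_j,W^0]\bigr),
\end{equation}
and the same holds for $K$. The image of $\kappa$ in $[K,W^1]=F'_n$ is $w\tau$ for some $w\colon Y\to Y_N(F'_n)\to W^1$. Since $fw\tau$ is null, Lemma~\ref{l:key} provides $\varphi\colon Y'\to W^0$ with $fw\simeq\varphi v_n$. Let $t\colon BT\to BG$ be the induced map from the fiber of $v_n$ to the fiber of $f$. Then $t\delta$ and $\kappa$ have the same image in $[K,W^1]$, so they are homotopic.

If $\kappa|_{K_1}$ is essential, then $w\notin pF_n'$. By \eqref{eq:exact} the map $\Omega^2(\varphi v_n)$ is then nonzero on $S_{N-2}$. By Lemma~\ref{l:hopf} its value on the bottom class is, up to sign, the $p$th power of $(\Omega^2\varphi)_*h(\iota)$, where $\iota$ is the bottom class of $\Omega^2Y'$. So $(\Omega^2\varphi)_*h(\iota)$ is nonzero in $S_{g_n}(\Omega^2W^0)\cong S_{g_n}(G)$. This element is the image under $\Omega t$ of the bottom class of $T$.
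\end{proof}

\section{Twists by Eilenberg--Mac Lane spaces}\label{s:EM}

We recall the calculation of Ravenel and Wilson \cite{RW80}, in the form proved at all primes by Hopkins and Lurie \cite[\S\S2--3]{HL}. Let $E$ be the Lubin--Tate theory of a height $n$ formal group $\Gamma$ over a perfect field, with universal deformation $\bG$. For $1\leq m\leq n$, the formal spectrum of $E^0K(\bZ,m+1)$ is a $p$-divisible group $\Lambda^m\bG$. The Dieudonn\'e module of its special fiber $\Lambda^m\Gamma$ is the $m$th exterior power of that of $\Gamma$. The completed $E$-homology of $K(\bZ/p^j,m)$ is even and represents the Cartier dual of $(\Lambda^m\bG)[p^j]$. For $m=n$ the group is multiplicative of height one, so this dual is \'etale.

Put $H=K(\bZ/p^j,n)$ and $\cO_j=\pi_*L_{K(n)}(MU\wedge H_+)$. Since $K(n)_*H$ is even and finite, $\cO_j$ is a finite free module over $\pi_*L_{K(n)}MU$; this is checked modulo $I_n$ using \cite{JW}. It is an \'etale algebra, because that can be checked on residue fields. For a graded $MU_*$-algebra $R_*$, write $\bar R=v_n^{-1}R_*/I_n$, and let $\mu_j(\bar R)$ be the set of graded $MU_*$-algebra maps $\cO_j/I_n\to\bar R$.

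The last step of the next proof is the separability argument that Ramzi \cite[\S5.4]{Ra} used to reprove the results of \cite{SW}.

\begin{prop}\label{p:roots}
Let $R$ be an $E_2$ ring, or an $E_1$-algebra over an $E_\infty$ ring with even homotopy. Suppose that $R_*$ is even and commutative, that $p,v_1,\dots,v_n$ is regular on $R_*$, and that $R_*/I_{n+1}$ vanishes above degree $N-4$. Then $\Map_*(K_j,BSL_1R)$ is naturally equivalent to the set $\mu_j(\bar R)$.
\end{prop}

\begin{proof}
The space in question is the space of $E_1$ maps $\Sigma_+^\infty H\to R$. As $K_j$ is $n$-connected, \eqref{eq:top} allows us to replace $R$ by $L_nR$. The unit of $\Sigma^\infty_+H$ is an $L_{n-1}$-equivalence, so the chromatic fracture square allows us to replace $L_nR$ by $\hat R=L_{K(n)}R$. The homotopy of $\hat R$ is the $I_n$-adic completion of $v_n^{-1}R_*$.

An $E_1$ map $\Sigma_+^\infty H\to\hat R$ is an extension of the right $\hat R$-module $\hat R$ to a module over $\Lambda=L_{K(n)}(\hat R^{op}\wedge H_+)$. The ring $\Lambda_*$ is the base change of $\cO_j$ to $\hat R_*$, and an extension determines an $\hat R_*$-algebra map $\epsilon\colon\Lambda_*\to\hat R_*$. By \'etaleness, any such $\epsilon$ is the localization at an idempotent $e$, so $\hat R^{op}\to\Lambda[e^{-1}]$ is an equivalence. The extensions inducing $\epsilon$ are the extensions to $\Lambda[e^{-1}]$-modules, and these form a contractible space. Finally, Hensel's lemma identifies the set of maps $\epsilon$ with $\mu_j(\bar R)$.
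\end{proof}

\begin{lemma}\label{l:lambda}
If $R$ is an extended form of $\BP n$, then
\[ [K_j,BSL_1R]\cong\ker(\lambda(R)-1\colon\bZ/p^j\to\bZ/p^j). \]
Restriction from $K_{j+1}$ to $K_j$ is reduction modulo $p^j$, and $[K,BSL_1R]$ is the kernel of $\lambda(R)-1$ on $\bZ_p$.
\end{lemma}

\begin{proof}
The quotient $R_*/I_{n+1}$ has top degree $(p-2)g_n\leq N-4$, so Proposition~\ref{p:roots} applies, with $\bar R=\bF_p[\beta^{\pm1}]$. Setting $\beta=1$ identifies $\mu_j(\bar R)$ with the characters of $(\Lambda^n\Gamma)[p^j]$ which are defined over $\bF_p$ and are invariant under the automorphisms $x\mapsto\zeta x$ of $\Gamma$ with $\zeta^{g_n/2}=1$. Such an automorphism has determinant $\zeta^{1+p+\dots+p^{n-1}}=1$, so the invariance is automatic.

The Frobenius of $\Lambda^n\Gamma$ is $\det\pi=p\lambda(R)$, and that of $\hat\bG_m$ is $p$. So the Galois group of $\bF_p$ acts on the geometric homomorphisms $\Hom(\Lambda^n\Gamma,\hat\bG_m)\cong\bZ_p$ through $\lambda(R)^{\pm1}$. Taking invariants modulo $p^j$ gives the first two statements, and the last follows on taking the limit.
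\end{proof}

\section{The center of a regular quotient}\label{s:center}

Let $R$ be an extended form of $\BP n$ which is a regular quotient of $A$. Its center
\[ C=F_{R\wedge_AR^{op}}(R,R) \]
is an $E_2$ $A$-algebra by Deligne's conjecture \cite{MS}, and there is a map $C\to R$ of $E_1$ $A$-algebras.

\begin{prop}\label{p:center}
The ring $C$ has the following properties.
\begin{enumerate}
\item It satisfies the hypotheses of Proposition~\ref{p:roots}.
\item The ring $\bar C$ agrees with $C_*/I_n$ in degrees $\geq0$. It has a complete Hausdorff multiplicative filtration $\mathrm{Fil}^s$ with $\bar C/\mathrm{Fil}^1=\bar R$.
\item $\Omega_0^\infty C$ is a Wilson space, with $S_k=0$ for $k\geq N$ and $S_k\cong(C_*/I_n)_k$ for $g_n\leq k<N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_1,x_2,\dots$ be the regular sequence. By \cite[\S3]{An}, the ring $\pi_*(R\wedge_AR^{op})$ is exterior over $R_*$ on classes of degree $|x_i|+1$. Realize the Koszul resolution of $R_*$ over this exterior algebra by free modules. This exhibits $C$ as the limit of a tower of $A$-modules $C^{(s)}$ with $C^{(0)}=R$, in which the fiber $D^{(s)}$ of $C^{(s)}\to C^{(s-1)}$ is a product of spectra $\Sigma^{-d}R$ with $d>0$ even. All homotopy groups involved are even. So $C_*$ has a complete Hausdorff filtration with quotients $R_*$ and $D^{(s)}_*$. It is the filtration of the universal coefficient spectral sequence, and is therefore multiplicative \cite[IV.4]{EKMM}.

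The sequence $p,v_1,\dots,v_n$ is regular on each quotient, and limits of towers of surjections are exact. Hence the sequence is regular on $C_*$, and $C_*/I_m=\lim_sC^{(s)}_*/I_m$ for $m\leq n+1$, with filtration quotients $R_*/I_m$ and $D^{(s)}_*/I_m$. This proves (1). Multiplication by $v_n$ is bijective on $R_*/I_n$ and on $D^{(s)}_*/I_n$ in degrees $\geq0$, which proves (2).

By Proposition~\ref{p:module}, $\Omega_0^\infty R$ and each $\Omega_0^\infty D^{(s)}$ are products of spaces $Y_k$ with $k<N$. Suppose the same is true of $\Omega_0^\infty C^{(s-1)}$. The principal fibration $\Omega_0^\infty C^{(s)}\to\Omega_0^\infty C^{(s-1)}$ then has a Wilson base and an even fiber, so it has a section and is trivial. It follows that $\Omega_0^\infty C$ is a product of spaces $Y_k$ with $k<N$, and so is a Wilson space with $S_k=0$ for $k\geq N$.

For $g_n\leq k<N$, the Hurewicz map is injective on $(R_*/I_n)_k$ and on $(D^{(s)}_*/I_n)_k$, by Proposition~\ref{p:module} applied to each factor. The splittings show inductively that it is injective on $(C^{(s)}_*/I_n)_k$. Hence it is injective on the limit $(C_*/I_n)_k$.
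\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We begin with (1) and (2). The set $[K,BSL_1R]$ is computed in Lemma~\ref{l:lambda}. Suppose $t$ exists. By Proposition~\ref{p:module} the map $\Omega t$ is nonzero on $H_{g_n}$. Then $\Omega(t\delta)$ is nonzero on cohomology, so $t\delta$ is essential and $\lambda(R)=1$.

If $\lambda(R)=1$, then there is a map $\kappa\colon K\to BSL_1R$ with $\kappa|_{K_1}$ essential. So it remains to show that every $\kappa$ extends over $BT$, and that the bottom class can be made nonzero in $(R_*/I_n)_{g_n}=\bF_p\beta$ when $\kappa|_{K_1}$ is essential. If $R$ is $E_2$, this is Theorem~\ref{t:extension} together with Proposition~\ref{p:module}.

Let $R$ be a regular quotient. By Proposition~\ref{p:center}(2) and \'etaleness, the maps $\mu_j(\bar C)\to\mu_j(\bar R)$ are bijective. By Proposition~\ref{p:roots}, $\kappa$ therefore lifts to $BSL_1C$. Theorem~\ref{t:extension} extends the lift to a map $\tilde t\colon BT\to BSL_1C$, and we let $t$ be its composite with $BSL_1C\to BSL_1R$.

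Suppose $\kappa|_{K_1}$ is essential. We may then assume that the image $z\in\pi_{g_n}C$ of the bottom class has $h(z)\neq0$, so that $z\neq0$ in $\bar C$. In $H_*T$ we have $h(\iota)^{*p}=\pm h(v_n\iota)=0$. Since $\Omega\tilde t$ is a loop map, Lemma~\ref{l:frob} and Proposition~\ref{p:center}(3) give
\[ z=\pm v_n^{-1}z^p\qquad\text{in }\bar C. \]
If $z$ were in $\mathrm{Fil}^1$, this equation would put it in every $\mathrm{Fil}^s$, and it would vanish. So $z$ has nonzero image in $\bar R$, as required.

For (3), let $E$ be the Lubin--Tate theory of $\Gamma$ over $\bar\bF_2$. Landweber exactness gives a multiplicative map $R\to L_{K(n)}R\to E$, and $R_*/I_m\to E_*/I_m$ is injective. Put $T_m=\BP{m-1}_{g_m}$. Looping a map $BT_m\to BSL_1R$ gives a class $1+y\in E^0T_m$, and $y$ restricts on the bottom cell to the element $x\in\pi_{g_m}R$ in question. The pullback of $1+y$ to $K(\bZ,m+1)$ along the iterated Bockstein is a homomorphism $\Lambda^m\bG\to\hat\bG_m$. It is trivial on the special fiber, because $\Lambda^m\Gamma$ is isoclinic of slope $m/n$ and $\hat\bG_m$ has slope $1$. By rigidity of $p$-divisible groups it is trivial. So $y$ vanishes on the composite
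\[ (B\bZ/2)^m\to K(\bZ/2,m)\to K(\bZ,m+1)\to T_m. \]

Let $P(m)=BP/I_m$. For $i<m$ the generator of $H_{2^{i+1}}(B\bZ/2)$ lifts to $P(m)$-homology, since its degree is at most $|v_m|$. The external product of these lifts is a class $a\in P(m)_{g_m}((B\bZ/2)^m)$. By the determinant formula at the start of \S\ref{s:extension}, $a$ maps to the bottom class of $T_m$ in reduced $P(m)$-homology. Pairing $a$ with $y$ gives $x=0$ in $E_*/I_m$. Hence $x\in I_m$.

For (4), recall that the quotient of an even $E_\infty$ ring by a regular sequence is an $E_1$-algebra \cite[\S3]{An}. So it is enough to write down $p$-typical formal group laws. If $\pi^n=z\in p\bZ_p^\times$, then $\det\pi=(-1)^{n-1}z$.

For $p$ odd, let $A$ be the completion of $MU[\beta]$, the Thom spectrum over the submonoid $\frac{g_n}{2}\mathbb N\times BU$ of $\bZ\times BU$. Set $v_n=(-1)^{n-1}\beta^{p-1}$ and $v_i=0$ for $i>n$. Then $\pi^n=(-1)^{n-1}p$, so $\lambda(R)=1$.

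For $p=2$, let $A$ be the completion of $MU$ and choose any $z\in2\bZ_2^\times$. Write $2=\sum_{j\geq1}c_jz^j$ with $c_j\in\{0,1\}$, so that $c_1=1$. Set $v_{jn}=c_jv_n^{(2^{jn}-1)/(2^n-1)}$, and set all other $v_i$ with $i>n$ equal to zero. Then $2=\sum c_j\pi^{jn}$ as endomorphisms of $\Gamma$. The series $\sum c_jx^j$ is invertible under composition, so $\pi^n=z$ and $\lambda(R)=(-1)^{n-1}z/2$. The classical forms have $z=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $R=tmf_1(3)_{(2)}$. It is an $E_\infty$ ring with $R_*=\bZ_{(2)}[v_1,v_2]$, and there are $E_\infty$ maps $MString\to tmf\to R$ \cite{AHR,LN}.

The space $BU^{str}$ is the fiber of $BU\to\tau_{\leq4}BSO$, a map which is onto on $\pi_2$ and bijective on $\pi_4$. So there is a fibration of infinite loop spaces
\[ BU\langle6\rangle\to BU^{str}\to K(\bZ,2), \]
whose delooping is the fibration in the theorem. The generators of $\pi_2$ and $\pi_6$ are bundles with $ch_1=2$ and $ch_3=1$. Since $K(\bZ,2)$ has even cells, $BU^{str}\simeq Y_2\times Y_6$ as a $2$-local space.

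The map $B^2BU^{str}\to B^2BSO\to B^3SL_1R$ has two nullhomotopies. One comes from the string orientation. The other exists already on $B^2BU\simeq BSU$, which has even cells while the target has odd homotopy. Their difference is a double loop map $\rho\colon BU^{str}\to SL_1R$, which sends a bundle to the ratio of its complex and string Thom classes.

We compute $\rho$ on $\pi_{2k}$ for $k=1,3$. Let $x+\sum m_ix^{i+1}$ be the logarithm of the complex orientation, let $e(z)$ be its inverse series, and write $\log(e(z)/z)=\sum c_kz^k$. Then $c_k\equiv-m_k$ modulo decomposables. The rational cohomology of $BString$ vanishes in degree $2k$, so only the complex Thom class contributes, and a bundle $V$ on $S^{2k}$ is sent to $\pm k!\,c_k\,ch_k(V)$. In terms of the Hazewinkel generators $v_1=2m_1$ and $v_2=2m_3-m_1v_1^2$, the two generators go to $\pm v_1$ and to $\pm3v_2+cv_1^3$ for some rational $c$. Since the second class is integral, $c\in\bZ_{(2)}$.

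Choose $2$-local maps $Y_6\to B^2SL_1R$ and $Y_{14}\to B^2SL_1R$ representing $v_1^2$ and $v_2^2$. Loop them and multiply by $B\rho$ to obtain
\[ B(BU^{str})\times\Omega Y_6\times\Omega Y_{14}\to BSL_1R. \]
By Proposition~\ref{p:module}, $S_*(SL_1R)$ has basis $v_1,v_1^2,v_2,v_2^2$ after completion. So the loops on this map are bijective on $S_*$, and it is a $2$-adic equivalence. It is a $2$-local equivalence because both sides have finite type. Here $\Omega Y_6=B^2SU$ and $\Omega Y_{14}=\BP2_{13}$.

The group $\bZ_{(2)}^\times$ is the product of $\{\pm1\}$ and a free abelian group. The map $BO(1)\to BGL_1R$ and the multiplication on $BGL_1R$ therefore give a section of $BGL_1R\to K(\bZ_{(2)}^\times,1)$. This splits off the first factor.

Finally, either a section of the fibration or a splitting \eqref{eq:AL} would give a map $K(\bZ,3)\to BSL_1R$ which is bijective on $\pi_3$. After completion this contradicts Theorem~\ref{t:A}(3) with $m=1$.
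\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
We apply Proposition~\ref{p:resolution} to both double loop structures on $\Omega_0^\infty R$. By Lemmas~\ref{l:hopf} and~\ref{l:frob}, the additive one has $\Phi_m(x)=\pm v_mx$ and the multiplicative one has $\Phi_m(x)=x(x^{p-1}\pm v_m)$. As $p$ is odd, both maps are injective whenever $R_*/I_m$ is a polynomial ring with $v_m$ among its generators.

In case (1) this applies to every $m$ with $S_{g_m}\neq0$. So both double deloopings are Wilson spaces, with the same multiplicity of each $Y_k$, and they are equivalent. For $\bZ_p[v_1,\dots,v_n]$ the short monomials of positive degree are $v_1,\dots,v_n$. This gives $B^2SL_1R\simeq\prod_i\BP i_{2p^i}$.

In case (2) both maps are injective for $m<n$. The groups $S_{g_n}$ and $S_{N-2}$ are spanned by $\beta$ and $\beta^p$, and $S_k=0$ for $k\geq N$. The additive $\Phi_n$ is bijective, so $\Omega^\infty\Sigma^2\tau_{>0}R\simeq Y'\times W$, where $W$ is a product of spaces $Y_k$ with $k<N$ and $k\neq g_n+2$. This gives the first equivalence.

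Suppose the multiplicative $\Phi_n$ is also bijective. Then $B^2SL_1R\simeq Y'\times W$. The set $[K_1,BSL_1R]$ is trivial by Lemma~\ref{l:EM}, so $\lambda(R)-1$ is a unit by Lemma~\ref{l:lambda}, and we are done.

Otherwise $\Phi_n=0$, and $BSL_1R$ is the fiber of a map
\[ f\colon Y\to W^0=Y'\times Y\times W. \]
By Lemma~\ref{l:EM} we have $f\tau=(*,a\tau,*)$ for some $a\in\bZ_p$. By Lemma~\ref{l:key} there is a map $\varphi\colon Y'\to W^0$ with
\[ f\simeq\varphi v_n+(*,a,*). \]
By \eqref{eq:exact}, $\Omega^2f$ takes the bottom class to a nonzero element of the summand $S_{N-2}(\Omega^2Y')$. So the $Y$-component of $f$ has degree divisible by $p$ on the bottom cell. The same is true of $\varphi v_n$, because $h(v_n\iota)=0$ in $Y'$. Hence $p$ divides $a$, and $\Omega^2(\varphi v_n)$ is nonzero on $S_{N-2}$. As in Theorem~\ref{t:extension}, $\Omega^2\varphi$ is then nonzero on $S_{g_n}$. In other words, the $Y'$-component of $\varphi$ has unit degree on the bottom cell.

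The self-map $(y',y,w)\mapsto\varphi(y')+(*,y,w)$ of $W^0$ is therefore an equivalence, by Lemma~\ref{l:whitehead}(1). It carries $(v_n,a,*)$ to $f$, so
\[ BSL_1R\simeq X_n(a)\times\Omega W. \]
By Lemma~\ref{l:EM} and \eqref{eq:ker}, the set $[K_j,BSL_1R]$ is the kernel of $a$ on $\bZ/p^j$. Comparing with Lemma~\ref{l:lambda} for every $j$ shows that $a$ and $\lambda(R)-1$ have the same valuation.
\end{proof}

\end{document}
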